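\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\ESP}{\mathbb{E}}
\newcommand{\Cp}{\mathrm{Cap}}
\newcommand{\ind}{\mathbf{1}}
\def\al{\alpha}
\def\ga{\gamma}
\def\ka{\kappa}
\def\ep{\varepsilon}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{Cor}{Corollary}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Rem}{Remark}[section]

\title{Linear Fractional Stable Motion: polar sets and multiple points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
By Kakutani's theorem and its extensions, a Brownian motion or a symmetric stable L\'evy process hits a compact set with positive probability exactly when a certain capacity of the set is positive. The proofs use the Markov property. Linear Fractional Stable Motion (LFSM), with stability parameter $\al\in(0,2)$ and Hurst parameter $H\neq 1/\al$, lacks this property, and its heavy tails rule out Gaussian methods.

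We determine the compact polar sets of LFSM in $\R^d$. When $H>1/\al$, we show that its hitting probabilities are bounded above and below by constant multiples of the Riesz capacity of order $d-1/H$. It follows that points of multiplicity $k$ exist if and only if $k/H>(k-1)d$, the critical cases included. When $H<1/\al$, the capacity criterion breaks down: in every dimension, almost surely, the values taken by the path at its Lebesgue points in any time interval fill the whole of $\R^d$. Both proofs start from a device of Ayache and Hamonier, the splitting of a stable integral into an independent block and a remainder.
\end{abstract}

\medskip

{\it Running head}: Potential theory for fractional stable motion

\section{Introduction and statement of the main results}
\label{sec:intro}

Fix $\al\in(0,2)$ and an integer $d\ge 1$. We denote by $\{Z(s):s\in\R\}$ an $\R^d$-valued c\`adl\`ag L\'evy process with $Z(0)=0$ and
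$$
\ESP\, e^{i\langle \xi,Z(t)-Z(s)\rangle}=e^{-|t-s|\Psi(\xi)},\qquad \Psi(\xi)=\int_{S^{d-1}}|\langle\xi,\theta\rangle|^\al\,\Gamma(d\theta).
$$
Here $\Gamma$ is any finite symmetric measure on the unit sphere whose support spans $\R^d$. Thus $Z$ is symmetric $\al$-stable; it may be isotropic, or have independent coordinates, for instance. Linear Fractional Stable Motion (LFSM) with Hurst parameter $H\in(0,1)$ is the process
\begin{equation}
\label{eq:X}
X(t)=\int_\R\big\{(t-s)_+^{\ka}-(-s)_+^{\ka}\big\}\,Z(ds),\qquad t\in\R,\qquad \ka=H-1/\al,
\end{equation}
where $x_+^\ka$ is $x^\ka$ for $x>0$ and $0$ otherwise. It is $H$-self-similar with stationary increments, and is the standard heavy-tailed counterpart of Fractional Brownian Motion (FBM), see \cite{ST}. The sign of $\ka$ governs its paths. If $H>1/\al$, which forces $\al>1$, there is a continuous version, whose uniform H\"older exponent is only $H-1/\al$ \cite{Tak}. If $H=1/\al$, then $X$ is a version of $Z$. If $H<1/\al$, every version is unbounded on every interval \cite{Mae}.

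We now recall the potential theoretic notions that we need. A compact set $E\subset\R^d$ is \emph{polar} for a process if, almost surely, the process does not visit $E$ at any positive time. For $0<\ga<d$, the Riesz energy of a measure $\mu$ and the Riesz capacity of $E$ are
$$
\En_\ga(\mu)=\iint\frac{\mu(dx)\mu(dy)}{|x-y|^\ga},\qquad
\Cp_\ga(E)=\Big(\inf\big\{\En_\ga(\mu):\mu\mbox{ is a probability on }E\big\}\Big)^{-1}.
$$
The link between polarity and capacity was discovered by Kakutani \cite{Kak} for Brownian motion. For the L\'evy process $Z$ with $d>\al$, the set $E$ is polar if and only if $\Cp_{d-\al}(E)=0$ (see \cite{Haw}). The purpose of this article is to find the polar sets of LFSM when $H\ne1/\al$.

Outside the Markovian setting, capacity criteria have been obtained for fields that retain a multiparameter Markov structure, such as the Brownian sheet \cite{KS} and certain hyperbolic equations \cite{DN}. For FBM $B_H$, with $d>1/H$, the standard estimate (see \cite{Xiao}) is
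\begin{equation}
\label{eq:gap}
c^{-1}\,\Cp_{d-1/H}(E)\le \PR\big(B_H([a,b])\cap E\ne\emptyset\big)\le c\,\mathcal{H}^{d-1/H}(E),
\end{equation}
where $\mathcal{H}^\ga$ is Hausdorff measure. Bounds of the same form hold for many Gaussian fields and stochastic heat equations, and in the presence of a drift \cite{BLX,DKN,EH}. They leave undecided every set of zero capacity and positive Hausdorff measure. Particular critical questions have been settled by a covering method of Talagrand, based on Gaussian small ball estimates: the existence of multiple points \cite{Tal}, the polarity of points \cite{DMX,HLX}, and the polarity of sets satisfying a Minkowski type condition \cite{LSXY}. For stable processes with memory, local nondeterminism and local times were studied in \cite{Nol}, the dimension of the range in \cite{ARX,SX}, and the multifractal structure of LFSM in \cite{Bal}. To our knowledge, no necessary and sufficient condition for polarity is available for LFSM, for any $\al<2$ and $H\neq1/\al$. One difficulty, absent from the Gaussian case, is that each jump of $Z$ creates a singularity $(t-s)_+^\ka$ in $X$. These singularities are dense, they are much larger than a typical increment, and the path could conceivably use them to reach very small sets. We shall see that it does so precisely when $H<1/\al$.

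Our starting point comes from a different problem. To estimate $\al$, Ayache and Hamonier \cite{AH12,AH15} write a wavelet coefficient of a (multi)fractional stable motion as an integral over a recent block of time plus an integral over the earlier past. Integrals over disjoint blocks are independent, so the Borel--Cantelli Lemma produces large values among them. The remainder is controlled because the vanishing moments of the wavelet differentiate the kernel and make it decay. We apply this splitting to the path itself. When $H>1/\al$, differentiating the kernel shows that the remainder is a curve of integrable length, and this allows an induction on scales to replace the Markov property. When $H<1/\al$, independent blocks supply jumps which steer the path to any prescribed point.

The following conventions are used in the statements.
\begin{itemize}
\item When $H>1/\al$, $X$ is the continuous version of (\ref{eq:X}), and we set
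$$
\beta=d-1/H.
$$
Since $1/2<H<1$, we have $0<\beta<d$ as soon as $d\ge2$.
\item A point $x$ has \emph{multiplicity} $k$ if $X(t)=x$ for at least $k$ distinct $t\in\R$.
\item When $H<1/\al$, $X$ is any jointly measurable version of (\ref{eq:X}). Such a version can be altered on a random null set of times, so a visit has to be defined intrinsically. We fix $q\in(0,1]$ with $q<\al$, and say that $t$ is a \emph{Lebesgue point of $X$ with value $x$} if
\begin{equation}
\label{eq:leb}
\lim_{r\to0}\frac1{2r}\int_{t-r}^{t+r}|X(u)-x|^q\,du=0.
\end{equation}
For $\al>1$ one can take $q=1$, which gives the usual notion. Almost surely, two measurable versions have the same Lebesgue points, with the same values.
\end{itemize}

Here are our results.

\begin{Theo}
\label{th:1}
Assume that $1/\al<H<1$ and $d\ge2$. For all $0<a<b$ and $n\in\N$, there is a constant $c\ge1$ such that every compact set $E\subseteq[-n,n]^d$ satisfies
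\begin{equation}
\label{eq:main}
c^{-1}\,\Cp_{\beta}(E)\le\PR\big(X([a,b])\cap E\ne\emptyset\big)\le c\,\Cp_{\beta}(E).
\end{equation}
In particular, $E$ is polar for $X$ if and only if $\Cp_{d-1/H}(E)=0$.
\end{Theo}

\begin{Rem}
\begin{enumerate}
\item The compact polar sets depend neither on $\al$ nor on $\Gamma$. They are those of the isotropic stable L\'evy process of index $1/H$.
\item A compact set with $\mathcal{H}^\beta(E)<\infty$ has $\Cp_\beta(E)=0$ \cite[Theorem 8.7]{Mat}, and is therefore polar. An estimate like (\ref{eq:gap}) would give this only for $\mathcal{H}^\beta(E)=0$.
\item The case $d=1$ is elementary. Given the noise up to time $1$, $X(2)$ has a positive density, so by continuity every point is hit with positive probability.
\end{enumerate}
\end{Rem}

\begin{Cor}
\label{cor}
Assume that $1/\al<H<1$, $d\ge2$ and $k\ge2$. If $k/H>(k-1)d$, then $X$ almost surely has points of multiplicity $k$. If $k/H\le(k-1)d$, it almost surely has none.
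\end{Cor}

\begin{Theo}
\label{th:2}
Assume that $0<H<\min\{1,1/\al\}$ and $d\ge1$. Then, almost surely, for every non-empty open interval $I$ and every $x\in\R^d$, the interval $I$ contains a Lebesgue point of $X$ with value $x$.
\end{Theo}

\begin{Rem}
\begin{enumerate}
\item Corollary~\ref{cor} is the stable analogue of Talagrand's theorem \cite{Tal}. For example, when $H>1/\al$, there are no double points in $\R^3$ if $H=2/3$, and no triple points in $\R^2$ if $H=3/4$.
\item By Theorem~\ref{th:2}, when $H<1/\al$ only the empty set is polar in the sense of (\ref{eq:leb}), however large $d$ is. There is no such regime for FBM, for which points are polar whenever $d>1/H$.
\end{enumerate}
\end{Rem}

Theorem~\ref{th:1} and its corollary are proved in Section~\ref{sec:1}, and Theorem~\ref{th:2} in Section~\ref{sec:2}. The letter $c$ stands for a positive finite constant which may change from line to line, and $|\nu|$ for the total mass of a measure $\nu$. We will use the following standard facts (see \cite{ST,Sato}).
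\begin{itemize}
\item For real-valued $h\in L^\al(\R)$, the vector $\int h\,dZ$ has the law of $\|h\|_{L^\al}Z(1)$. The moments of $|Z(1)|$ of positive order less than $\al$ are finite.
\item Since $\Psi(\xi)\ge c|\xi|^\al$, $Z(1)$ has a continuous density $\varrho$, and $\varrho(0)>0$ by Fourier inversion. If $\al>1$, then $\varrho>0$ everywhere. Indeed, if $\varrho>0$ on the ball $B(0,r)$, an $n$-fold convolution and scaling show that $\varrho>0$ on $B(0,n^{1-1/\al}r)$.
\item The jumps $(s,\rho\theta)$ of $Z$ form a Poisson process of intensity $c_\al\,ds\,\rho^{-1-\al}d\rho\,\Gamma(d\theta)$. By symmetry, $Z$ is the locally uniform limit, as $\ep\to0$, of the sums of its jumps of modulus larger than $\ep$.
\end{itemize}
We also fix a basis of $\R^d$ contained in the support of $\Gamma$, and small disjoint spherical caps $\Theta_1,\dots,\Theta_d$ centered at its elements. They have positive $\Gamma$-measure. If they are small enough, there is $c_0\in(0,1)$ such that
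\begin{equation}
\label{eq:det}
|\det(\theta_1,\dots,\theta_d)|\ge c_0\quad\mbox{whenever }\theta_i\in\Theta_i\mbox{ for all }i,
\end{equation}
and such that, for each unit vector $v$, one of the $2d$ sets $\Theta=\pm\Theta_i$ satisfies
\begin{equation}
\label{eq:dir}
\langle v,\theta\rangle\ge c_0\quad\mbox{for all }\theta\in\Theta.
\end{equation}

\section{Proof of Theorem~\ref{th:1}}
\label{sec:1}

In this section $1/\al<H<1$, so that $0<\ka<1$. We fix an exponent
$$
p\in(1/H,\al),
$$
and write $\|\cdot\|_p$ for the norm of $L^p(\PR)$; note that $p>1$. The lower bound in (\ref{eq:main}) is a second moment computation. The upper bound is the main point, and it is obtained in two steps:
\begin{enumerate}
\item we prove it on average over a family of drifts, by an induction on scales;
\item we remove the average, by using $d$ jumps of $Z$ to generate such a family.
\end{enumerate}

We begin with the splitting into a block and a remainder. Let $\F_s$ be the $\sigma$-field generated by the increments of $Z$ on $(-\infty,s]$. For $0\le s\le t$, set
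$$
W_s(t)=\int_s^t(t-u)^\ka Z(du),\qquad P_s(t)=\int_0^s(t-u)^\ka Z(du),\qquad W=W_0.
$$
We use the continuous versions given by integration by parts, namely
\begin{align}
W_s(t)&=\ka\int_s^t(t-u)^{\ka-1}\big(Z(u)-Z(s)\big)du,\label{eq:Ws}\\
P_s(t)&=(t-s)^\ka Z(s)+\ka\int_0^s(t-u)^{\ka-1}Z(u)\,du.\label{eq:Ps}
\end{align}
Then $W=W_s+P_s$ on $[s,\infty)$. By Doob's inequality, $Z^*=\sup_{[0,1]}|Z|$ belongs to $L^p(\PR)$.

\begin{Lem}
\label{lem:split}
Let $s\ge0$ and $r>0$.
\begin{itemize}
\item[(i)] The process $\{r^{-H}W_s(s+ru):u\ge0\}$ is independent of $\F_s$ and has the law of $W$. The vector $W(u)$ has the law of $(\al H)^{-1/\al}u^HZ(1)$.
\item[(ii)] The function $P_s$ is $\F_s$-measurable and locally absolutely continuous on $[s,\infty)$, and $P_s(s)=W(s)$. If $s\le1$, then $\int_s^{s+1}|P_s'(t)|\,dt\le2Z^*$.
\item[(iii)] With a constant independent of $s$ and $r$,
$$
\Big\|\int_s^{s+r}|P_s'(t)|\,dt\Big\|_p+\Big\|\sup_{t,u\in[s,s+r]}|W(t)-W(u)|\Big\|_p\le c\,r^H.
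$$
\end{itemize}
\end{Lem}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
Part (i) follows from the independence, stationarity and scaling of the increments of $Z$. Differentiating (\ref{eq:Ps}) gives $|P_s'(t)|\le2\ka(t-s)^{\ka-1}\sup_{[0,s]}|Z|$ for $t>s$, whence (ii). Moreover $P_s'(t)=\ka\int_0^s(t-u)^{\ka-1}Z(du)$. Since $\al(\ka-1)+1=\al(H-1)<0$, this gives
$$
\|P_s'(t)\|_p\le c\Big(\int_{t-s}^\infty v^{\al(\ka-1)}dv\Big)^{1/\al}\le c\,(t-s)^{H-1}.
$$
Minkowski's inequality now bounds the first term in (iii). For the second one, write $W=W_s+P_s$ and note that $\sup_{[s,s+r]}|W_s|\le r^\ka\sup_{[s,s+r]}|Z-Z(s)|$ by (\ref{eq:Ws}). The last quantity has the law of $r^HZ^*$.
\end{proof}

Theorem~\ref{th:1} and Corollary~\ref{cor} will be deduced from the next two propositions. In both, $0<a<b$ and $n\in\N$ are fixed, $E\subseteq[-n,n]^d$ is compact, $\phi:[a,b]\to\R^d$ is deterministic, and the constants depend neither on $E$ nor on $\phi$.

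\begin{Prop}
\label{prop:up}
If $\phi$ is absolutely continuous, then
$$
\PR\big((\phi+W)([a,b])\cap E\ne\emptyset\big)\le c\Big(1+\int_a^b|\phi'(t)|\,dt\Big)\Cp_\beta(E).
$$
\end{Prop}

\begin{Prop}
\label{prop:low}
Let $\phi$ be continuous with $\sup|\phi|\le n$, and let $K=(\phi+W)([a,b])\cap E$. Then $\PR(K\ne\emptyset)\ge c\,\Cp_\beta(E)$. Moreover, if $0<\ga<d-\beta$ and $\Cp_{\beta+\ga}(E)>0$, then $\Cp_\ga(K)>0$ with positive probability.
\end{Prop}

We deal with Proposition~\ref{prop:up} first. Its averaged form requires some notation.
\begin{itemize}
\item Let $m$ be a finite Borel measure on $C([0,1],\R^d)$, and let $g\ge0$ be an integrable function on $[0,1]$, with integral $\|g\|$. The pair $(m,g)$ is \emph{admissible} if
\begin{equation}
\label{eq:adm1}
m\{f:f(t)\in B\}\le\mathrm{Leb}(B)\quad\mbox{for all $t$ and all Borel sets }B\subseteq\R^d,
\end{equation}
and if $m$-almost every $f$ satisfies
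\begin{equation}
\label{eq:adm2}
|f(t)-f(s)|\le\int_s^tg\quad\mbox{for all }s\le t.
\end{equation}
For $t>1$ we set $f(t)=f(1)$ and $g(t)=0$, which preserves both conditions. They are similar to the conditions defining the test plans of \cite{AGS}.
\item For a compact set $E$ and a compact interval $I\subset[0,\infty)$, we define the random variable
$$
\A_m(E,I)=m\big\{f:(f+W)(I)\cap E\ne\emptyset\big\}.
$$
\item $\mathcal{D}_j$ is the family of the closed dyadic subcubes of $[0,1]^d$ of side $2^{-j}$. For $Q\in\mathcal{D}_j$ and $i\le j$, $Q^i$ is the cube of $\mathcal{D}_i$ containing $Q$.
\item $\mathcal{M}$ is the set of the measures on $[0,1]^d$ with a bounded density. For $\nu\in\mathcal{M}$, $Q\in\mathcal{D}_j$ and $l\ge0$, we set
$$
U_\nu(Q)=\sum_{i=0}^j2^{i\beta}\nu(Q^i),\qquad E_l(\nu)=\bigcup\big\{Q\in\mathcal{D}_l:U_\nu(Q)\ge1\big\}.
$$
\item $\Lambda_N\in[0,\infty]$ is the smallest constant such that
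\begin{equation}
\label{eq:Lambda}
\ESP\,\A_m\big(E_l(\nu),[0,1]\big)\le\Lambda_N\,(1+\|g\|)\,|\nu|
\end{equation}
for all $l\le N$, all $\nu\in\mathcal{M}$ and all admissible pairs $(m,g)$.
\end{itemize}

\begin{Prop}
\label{prop:weak}
One has $\sup_N\Lambda_N<\infty$.
\end{Prop}

Two lemmas are needed. The first one starts the induction. The second one upgrades (\ref{eq:Lambda}) to an $L^p$ bound, which will let us discard events of small probability.

\begin{Lem}
\label{lem:apriori}
There is a constant $c_1$ such that $\ESP\,\A_m([0,1]^d,[0,1])\le c_1(1+\|g\|)$ for every admissible pair. Consequently, each $\Lambda_N$ is finite.
\end{Lem}

\begin{Lem}
\label{lem:Lp}
There is a constant $c$, independent of $N$, such that for all $l\le N$, $\nu\in\mathcal{M}$ and admissible $(m,g)$,
$$
\big\|\A_m\big(E_l(\nu),[0,1]\big)\big\|_p\le c\,\Lambda_N(1+\|g\|)\,|\nu|.
$$
\end{Lem}

\begin{proof}[Proof of Lemma~\ref{lem:apriori}]
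Let $V$ be the supremum of $(\sum_k|W(t_{k+1})-W(t_k)|^p)^{1/p}$ over the subdivisions of $[0,1]$. Up to its endpoints, every subinterval of $[0,1]$ is a union of non-overlapping dyadic intervals, at most two of each length. The continuity of $W$ and Minkowski's inequality therefore give
$$
V\le2\sum_{j\ge0}\Big(\sum_{0\le k<2^j}\big|W((k+1)2^{-j})-W(k2^{-j})\big|^p\Big)^{1/p}.
$$
By Lemma~\ref{lem:split}\,(iii), $\|V\|_p\le c\sum_j2^{j(1/p-H)}$, which is finite because $p>1/H$.

Fix a path of $W$. Let $t_0=0$, and let $t_{k+1}$ be the first $t>t_k$ at which $|W(t)-W(t_k)|=1$, or $\int_{t_k}^tg=1$, or $t=1$. This divides $[0,1]$ into at most $1+\|g\|+V^p$ intervals. If $f$ satisfies (\ref{eq:adm2}) and $f+W$ meets $[0,1]^d$ during $[t_k,t_{k+1}]$, then $f(t_k)\in[-2,3]^d-W(t_k)$. By (\ref{eq:adm1}),
$$
\A_m([0,1]^d,[0,1])\le5^d\,(1+\|g\|+V^p),
$$
and the first claim follows. The second one holds because $E_l(\nu)$, with $l\le N$, is empty unless $|\nu|\sum_{i\le N}2^{i\beta}\ge1$.
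\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:Lp}]
We follow the proof of Garsia's inequality for increasing processes \cite{Gar}. Put $E=E_l(\nu)$ and $A(t)=\A_m(E,[0,t])$. This process is bounded and adapted. For each path of $W$, it is the distribution function, under $m$, of the first time at which $f+W$ meets $E$. If that time equals $t>0$, then $f(t)\in\partial E-W(t)$, which is a Lebesgue null set. Hence $A$ is continuous, by (\ref{eq:adm1}).

Fix $t\in[0,1]$ and condition on $\F_t$. The image of $m$ under $f\mapsto(f+P_t)(t+\cdot)$, together with the function $(g+|P_t'|)(t+\cdot)$, is an admissible pair. Since $A(1)-A(t)\le\A_m(E,[t,t+1])$, it follows from (\ref{eq:Lambda}) and Lemma~\ref{lem:split}\,(i),\,(ii) that, almost surely,
\begin{equation}
\label{eq:pot}
\ESP\big[A(1)-A(t)\,\big|\,\F_t\big]\le Y,\qquad\mbox{where }Y=\Lambda_N(1+\|g\|+2Z^*)\,|\nu|.
\end{equation}
Let $B=A-A(0)$. By continuity,
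$$
\frac{B(1)^p}{p}=\int_0^1\big(B(1)-B(t)\big)\,d\big(B(t)^{p-1}\big)
=\lim_{n\to\infty}\sum_{k=1}^n\big(B(1)-B(\tfrac kn)\big)\big(B(\tfrac kn)^{p-1}-B(\tfrac{k-1}n)^{p-1}\big),
$$
and these sums are uniformly bounded. In the $k$-th term, the second factor is nonnegative and $\F_{k/n}$-measurable. Thus (\ref{eq:pot}) yields $\ESP B(1)^p\le p\,\ESP[YB(1)^{p-1}]$, and H\"older's inequality gives $\|B(1)\|_p\le p\|Y\|_p$. Finally, $A(0)$ is deterministic, so it is at most $\ESP A(1)$, which is bounded by (\ref{eq:Lambda}).
\end{proof}

We can now carry out the induction, which is in the spirit of the good-$\lambda$ method of \cite{BG}. The potential $U_\nu$ is cut into a coarse half and a fine half. If, after a visit, the remainder is moderate at enough coarse scales, the coarse half forces an occupation integral to have a large conditional expectation. Such visits are controlled by a maximal inequality, as in the classical arguments of \cite{BPP,KS}. The other visits occur on events of small probability, and they are controlled by applying (\ref{eq:Lambda}) to the fine half.

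\begin{proof}[Proof of Proposition~\ref{prop:weak}]
Let $M\ge1$ and $j_0\in\N$ be two parameters, to be chosen at the end. In this proof the constants $c$ do not depend on $M$, $j_0$, $N$, $l$, $\nu$, $m$ or $g$. Set
$$
r_j=2^{-j/H},\qquad\ep_0=\frac12\Big(\sum_{i\le j_0}2^{i\beta}\Big)^{-1}.
$$
Fix $l\le N$, $\nu\in\mathcal{M}$ and an admissible pair $(m,g)$, and put $E=E_l(\nu)$. If $|\nu|\ge\ep_0$, Lemma~\ref{lem:apriori} gives
\begin{equation}
\label{eq:large}
\ESP\,\A_m(E,[0,1])\le c_1\ep_0^{-1}(1+\|g\|)\,|\nu|.
\end{equation}
We assume from now on that $|\nu|<\ep_0$.

\medskip
\noindent\emph{Step 1: stopping cubes.} Let $\mathcal{S}$ be the family of the maximal cubes among those $Q\in\mathcal{D}_0\cup\dots\cup\mathcal{D}_l$ for which $U_\nu(Q)\ge1/2$. They do not overlap, so
\begin{equation}
\label{eq:mass}
\sum_{Q\in\mathcal{S}}\nu(Q)\le|\nu|.
\end{equation}
Their generations all exceed $j_0$, because $|\nu|<\ep_0$. For $Q\in\mathcal{S}$, let $E_Q$ be the union of the cubes $R\in\mathcal{D}_l$ with $R\subseteq Q$ and $U_\nu(R)\ge1$. Then $E=\bigcup_{Q\in\mathcal{S}}E_Q$. If $Q\in\mathcal{S}\cap\mathcal{D}_j$, its maximality shows that each of these cubes $R$ satisfies
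\begin{equation}
\label{eq:fine}
\sum_{i=j}^l2^{i\beta}\nu(R^i)=U_\nu(R)-U_\nu(Q^{j-1})\ge1/2.
\end{equation}
Let $\mathcal{I}_j$ be the family of the intervals $[s,s+r_j]$ with $s\in r_j\Z\cap[0,1)$. They cover $[0,1]$, and there are at most $2/r_j$ of them. By a \emph{cell} we mean a pair $(Q,I)$ with $Q\in\mathcal{S}\cap\mathcal{D}_j$ and $I\in\mathcal{I}_j$, for some $j$. There are finitely many cells.

\medskip
\noindent\emph{Step 2: a bound for one cell.} We claim that every cell satisfies
\begin{equation}
\label{eq:cell}
\|\A_m(E_Q,I)\|_p\le c\,\Lambda_N\,\nu(Q)\,r_j\Big(1+2^j\int_Ig\Big).
\end{equation}
Write $I=[s,s+r_j]$, and let $T(x)=2^j(x-x_Q)$ be the homothety which maps $Q$ onto $[0,1]^d$. Let $\tilde\nu$ be $2^{1+j\beta}$ times the image under $T$ of the restriction of $\nu$ to $Q$. By (\ref{eq:fine}), $T(E_Q)\subseteq E_{l-j}(\tilde\nu)$. Condition on $\F_s$, and let $\tilde m$ be $2^{jd}$ times the image of $m$ under the map $f\mapsto\tilde f$, where
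$$
\tilde f(u)=T\big((f+P_s)(s+r_ju)\big),\qquad u\in[0,1].
$$
With $\tilde g(u)=2^jr_j(g+|P_s'|)(s+r_ju)$, the pair $(\tilde m,\tilde g)$ is admissible. Furthermore,
$$
T\big((f+W)(s+r_ju)\big)=\tilde f(u)+r_j^{-H}W_s(s+r_ju).
$$
Lemma~\ref{lem:split}\,(i) and Lemma~\ref{lem:Lp} thus give
$$
\ESP\big[\A_m(E_Q,I)^p\,\big|\,\F_s\big]^{1/p}\le2^{-jd}\,c\,\Lambda_N\Big(1+2^j\int_I(g+|P_s'|)\Big)\,2^{1+j\beta}\nu(Q).
$$
As $2^{j(\beta-d)}=r_j$, the claim follows from Lemma~\ref{lem:split}\,(iii).

\medskip
\noindent\emph{Step 3: good cells.} Consider a cell $(Q,I)$ with $Q\in\mathcal{D}_j$ and $I=[s,s']$. For $0\le i\le j$, set $w_i=2^{i\beta}\nu(Q^i)$ and
$$
Y_i=2^i\Big(\sup_{u\in I}|W(s')-W(u)|+\int_{s'}^{s'+r_i}|P_{s'}'|+\int_s^{s+2r_i}g\Big).
$$
We call the cell \emph{good} if
$$
\sum_{i=0}^jw_i\ind_{\{Y_i\le M\}}\ge\frac12\sum_{i=0}^jw_i=\frac12\,U_\nu(Q),
$$
and \emph{bad} otherwise. This is an event of $\F_{s'}$, and it does not involve $f$. Let $G_f$ be the event that $(f+W)(I)\cap Q\ne\emptyset$ for some good cell $(Q,I)$. Then
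\begin{equation}
\label{eq:gb}
\ESP\,\A_m(E,[0,1])\le\int\PR(G_f)\,m(df)+\sum_{(Q,I)}\ESP\big[\A_m(E_Q,I)\ind_{\{(Q,I)\text{ bad}\}}\big].
\end{equation}

To bound the first term, let $\varphi$ be a bounded Borel density of $\nu$, equal to zero outside $[0,1]^d$, and set
$$
L_f=\int_0^3\varphi\big(f(t)+W(t)\big)\,dt.
$$
By (\ref{eq:adm1}), $\int L_f\,m(df)\le3|\nu|$. Fix $f$ satisfying (\ref{eq:adm2}), and consider the $\F_{s'}$-measurable event on which $(Q,I)$ is good and $f(u)+W(u)\in Q$ for some $u\in I$. Let $i$ be such that $Y_i\le M$, and let $t\in[s'+r_i/2,s'+r_i]$. Since $P_{s'}(s')=W(s')$ and $t\le s+2r_i$, we have
$$
|f(t)+P_{s'}(t)-f(u)-W(u)|\le2^{-i}Y_i\le2^{-i}M.
$$
Hence all of $Q^i$ lies within distance $(M+\sqrt d)2^{-i}$ of the $\F_{s'}$-measurable point $f(t)+P_{s'}(t)$. The vector $W_{s'}(t)$ is independent of $\F_{s'}$. By Lemma~\ref{lem:split}\,(i) and the positivity of $\varrho$, its density is at least $\delta_M2^{id}$ on the ball $B(0,(M+\sqrt d)2^{-i})$, where $\delta_M>0$ depends only on $M$, $H$ and the law of $Z$. Therefore
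$$
\ESP\big[\varphi(f(t)+W(t))\,\big|\,\F_{s'}\big]\ge\delta_M2^{id}\nu(Q^i).
$$
The intervals $[s'+r_i/2,s'+r_i]$, $0\le i\le j$, are disjoint and contained in $[0,3]$, and $r_i2^{id}=2^{i\beta}$. So, on the event under consideration,
$$
\ESP[L_f\,|\,\F_{s'}]\ge\frac{\delta_M}2\sum_{i=0}^jw_i\ind_{\{Y_i\le M\}}\ge\frac{\delta_M}8.
$$
Doob's maximal inequality, applied along the finitely many times $s'$, gives $\PR(G_f)\le8\delta_M^{-1}\ESP L_f$. Consequently,
\begin{equation}
\label{eq:good}
\int\PR(G_f)\,m(df)\le24\,\delta_M^{-1}|\nu|.
\end{equation}

\medskip
\noindent\emph{Step 4: bad cells.} Fix $Q\in\mathcal{S}\cap\mathcal{D}_j$. For $I=[s,s']\in\mathcal{I}_j$, let $\pi_I$ be the probability that $(Q,I)$ is bad. Markov's inequality and Lemma~\ref{lem:split}\,(iii) give
$$
\pi_I\le\frac2{U_\nu(Q)}\sum_{i=0}^jw_i\,\PR(Y_i>M)\le\frac cM\sum_{i=0}^j\frac{w_i}{U_\nu(Q)}\Big(1+2^i\int_s^{s+2r_i}g\Big).
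$$
As $I$ runs through $\mathcal{I}_j$, a given time belongs to at most $3r_i/r_j$ of the intervals $[s,s+2r_i]$. Also $2^ir_i\le1$, since $H<1$. It follows that
$$
\sum_{I\in\mathcal{I}_j}r_j\pi_I\le\frac cM(1+\|g\|),
$$
and then, by H\"older's inequality,
$$
\sum_{I\in\mathcal{I}_j}r_j\pi_I^{1-1/p}\le c\,M^{1/p-1}(1+\|g\|).
$$
On the other hand, since $j>j_0$,
$$
\sum_{I\in\mathcal{I}_j}r_j2^j\int_Ig\le2^{-j_0(1/H-1)}\|g\|.
$$
In the sum in (\ref{eq:gb}), the term indexed by $(Q,I)$ is at most $\|\A_m(E_Q,I)\|_p\,\pi_I^{1-1/p}$. We combine this with (\ref{eq:cell}), the last two displays and (\ref{eq:mass}). The whole sum is then at most
$$
c_2\big(M^{1/p-1}+2^{-j_0(1/H-1)}\big)\,\Lambda_N(1+\|g\|)\,|\nu|,
$$
where $c_2$ does not depend on $M$, $j_0$ or $N$.

We now choose $M$ and $j_0$ so that $c_2(M^{1/p-1}+2^{-j_0(1/H-1)})\le1/2$. In view of (\ref{eq:large}), (\ref{eq:gb}) and (\ref{eq:good}),
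$$
\Lambda_N\le\max\big\{c_1\ep_0^{-1},\ 24\,\delta_M^{-1}+\Lambda_N/2\big\}.
$$
Since $\Lambda_N$ is finite, $\Lambda_N\le\max\{c_1\ep_0^{-1},48\,\delta_M^{-1}\}$ for every $N$.
\end{proof}

The next lemma converts Proposition~\ref{prop:weak} into a capacity bound. It rests on the familiar comparison of Riesz and dyadic energies (see \cite{PP}).

\begin{Lem}
\label{lem:cap}
There is a constant $c$ such that, for every admissible pair $(m,g)$ and every compact set $E$ contained in a translate of $[0,1]^d$,
$$
\ESP\,\A_m(E,[0,1])\le c\,(1+\|g\|)\,\Cp_\beta(E).
$$
\end{Lem}

\begin{proof}[Proof of Lemma~\ref{lem:cap}]
Admissibility is invariant under translations of $\R^d$, so we may assume that $\emptyset\ne E\subseteq[0,1]^d$. Let $\mathcal{C}_N$ be the family of the cubes of $\mathcal{D}_N$ which meet $E$, and let $F_N$ be their union. Among the convex combinations of the uniform probabilities on these cubes, let $\mu$ minimize
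$$
J(\mu)=\sum_{j=0}^N2^{j\beta}\sum_{Q\in\mathcal{D}_j}\mu(Q)^2.
$$
The derivative of $J$ at $\mu$, in the direction of the uniform probability on $R\in\mathcal{C}_N$, equals $2(U_\mu(R)-J(\mu))$, and it is nonnegative. Hence $\nu=\mu/J(\mu)$ satisfies $E\subseteq E_N(\nu)$ and $|\nu|=1/J(\mu)$. Next,
$$
\En_\beta(\mu)\le c\sum_{j\ge0}2^{j\beta}(\mu\otimes\mu)\big\{|x-y|_\infty\le2^{-j}\big\}\le c\sum_{j\ge0}2^{j\beta}\sum_{Q\in\mathcal{D}_j}\mu(Q)^2\le c\,J(\mu).
$$
The last inequality holds because, from $j=N$ on, the terms form a geometric sequence of ratio $2^{\beta-d}<1$. Thus $|\nu|\le c\,\Cp_\beta(F_N)$, and Proposition~\ref{prop:weak} gives $\ESP\,\A_m(E,[0,1])\le c(1+\|g\|)\Cp_\beta(F_N)$. The compact sets $F_N$ decrease to $E$. By weak compactness and the lower semicontinuity of the energy, $\Cp_\beta(F_N)\to\Cp_\beta(E)$.
\end{proof}

We turn to the second step, the removal of the average.

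\begin{proof}[Proof of Proposition~\ref{prop:up}]
After cutting $[a,b]$ and $E$ into a bounded number of pieces, we may assume that $b\le a+1$ and that $E$ lies in a translate of $[0,1]^d$. On $[a,b]$ we have $\phi+W=f+W_a$, where $f=\phi+P_a$ is independent of $W_a$. We will write the law of $f$ as a mixture of multiples of admissible measures.

For $1\le i\le d$, consider the jumps of $Z$ which occur during $(0,a/2]$ and have their direction in $\Theta_i$. Their moduli, raised to the power $-\al$, form a homogeneous Poisson process $T_{i,1}<T_{i,2}<\cdots$, for which the times and directions are independent marks. Let $s_i$ and $\theta_i$ be the time and direction of the largest of these jumps, and set
$$
\rho_i=T_{i,2}^{-1/\al},\qquad\eta_i=(T_{i,2}/T_{i,1})^{1/\al}.
$$
That jump is then equal to $\eta_i\rho_i\theta_i$. Let $\mathcal{G}$ be the $\sigma$-field generated by the pairs $(s_i,\theta_i)$ and by all the jumps of $Z$ in $(0,a]$ other than these $d$ jumps. The $\rho_i$ are $\mathcal{G}$-measurable. The ratio $T_{i,1}/T_{i,2}$ is uniform on $(0,1)$ and independent of $(T_{i,k})_{k\ge2}$. Hence $\eta_1,\dots,\eta_d$ are independent of each other and of $\mathcal{G}$, with density $\al y^{-1-\al}$ on $[1,\infty)$. By (\ref{eq:Ps}),
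$$
f(t)=f_0(t)+\sum_{i=1}^d\eta_i\rho_i(t-s_i)^\ka\theta_i,\qquad t\in[a,b],
$$
where $f_0$ is $\mathcal{G}$-measurable and absolutely continuous. Note that $a/2\le t-s_i\le b$.

For $k\in\{1,2,\dots\}^d$, let $m_k$ be the conditional law of $f$ given $\mathcal{G}$, restricted to the event $\{\eta\in k+[0,1)^d\}$. By (\ref{eq:det}), for each $t\in[a,b]$ the image of $m_k$ under $f\mapsto f(t)$ has a density bounded by
$$
D_k=c\prod_{i=1}^d\rho_i^{-1}k_i^{-1-\al}.
$$
Moreover $|f'|\le g_k:=|f_0'|+c\sum_ik_i\rho_i$ for $m_k$-almost every $f$. Thus $(m_k/D_k,g_k)$ is admissible, once the paths are frozen after $b$ and time is shifted by $a$. We apply Lemma~\ref{lem:cap} and sum over $k$. The series converges because $\al>1$, and we obtain
$$
\PR\big((\phi+W)([a,b])\cap E\ne\emptyset\,\big|\,\mathcal{G}\big)\le c\,\Cp_\beta(E)\Big(\prod_{i=1}^d\rho_i^{-1}\Big)\Big(1+\int_a^b|f_0'|+\sum_{i=1}^d\rho_i\Big).
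$$
The product $\prod_i\rho_i^{-1}=\prod_iT_{i,2}^{1/\al}$ has finite moments of all orders. The last factor is at most
$$
1+\int_a^b|\phi'|+\int_a^b|P_a'|+c\sum_{i=1}^dT_{i,1}^{-1/\al}.
$$
By Lemma~\ref{lem:split}\,(iii), and since $p<\al$, this has $L^p$ norm at most $c(1+\int_a^b|\phi'|)$. H\"older's inequality completes the proof.
\end{proof}

The lower bound uses Kahane's Fourier method \cite{Kah} and the two-point case of local nondeterminism \cite{Nol}.

\begin{proof}[Proof of Proposition~\ref{prop:low}]
Let $h_t(u)=(t-u)_+^\ka\ind_{\{u>0\}}$. For $a\le s<t\le b$ and $\xi,\xi'\in\R^d$, let $S$ be the $L^\al$ norm of $\xi h_t-\xi'h_s$. Integrating over $(s,t)$ only, we get $|\xi|(t-s)^H\le cS$. Next, $\|h_s\|_{L^\al}$ is bounded below and $\|h_t-h_s\|_{L^\al}\le c(t-s)^H$. So the identity
$$
(\xi-\xi')h_s=(\xi h_t-\xi'h_s)-\xi(h_t-h_s)
$$
gives $|\xi-\xi'|\le cS$, and hence also $|\xi'|(t-s)^H\le cS$. Put $Y=\phi+W$. Since $\Psi(\xi)\ge c|\xi|^\al$, we conclude that, for all $s,t\in[a,b]$,
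\begin{equation}
\label{eq:cf}
\big|\ESP\,e^{i\langle\xi,Y(t)\rangle-i\langle\xi',Y(s)\rangle}\big|\le\exp\Big(-c|\xi-\xi'|^\al-c|t-s|^{\al H}\big(|\xi|^\al+|\xi'|^\al\big)\Big).
\end{equation}

Let $\mu$ be a probability on $E$ with $\En_\beta(\mu)<\infty$. For $\ep\le1$, let $\mu_\ep$ be its convolution with a smooth probability density supported in $B(0,\ep)$. Define a random measure by
$$
\sigma_\ep(B)=\int_a^b\ind_B(Y(t))\,\mu_\ep(Y(t))\,dt.
$$
The positivity of $\varrho$ gives $\ESP|\sigma_\ep|\ge c_3>0$, where $c_3$ does not depend on $\mu$, $\ep$ or $\phi$. With $\widehat\mu(\xi)=\int e^{i\langle\xi,x\rangle}\mu(dx)$, Fourier inversion yields
$$
\widehat\sigma_\ep(\zeta)=(2\pi)^{-d}\int_a^b\int_{\R^d}\widehat\mu_\ep(\zeta-\xi)\,e^{i\langle\xi,Y(t)\rangle}\,d\xi\,dt.
$$
We expand $|\widehat\sigma_\ep(\zeta)|^2$ and use (\ref{eq:cf}), the bound $|\widehat\mu_\ep|\le|\widehat\mu|$ and the inequality $2xy\le x^2+y^2$. After integration in $\xi'$, $s$ and $t$, and since $-1/H=\beta-d$, we get
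$$
\ESP|\widehat\sigma_\ep(\zeta)|^2\le c\int_{\R^d}|\widehat\mu(\zeta-\xi)|^2\,|\xi|^{\beta-d}\,d\xi.
$$
Recall from \cite[Chapter I]{Lan} and \cite[Lemma 12.12]{Mat} that $\En_\ga(\mu)$ is a constant multiple of $\int|\widehat\mu(\xi)|^2|\xi|^{\ga-d}d\xi$, and that $|\cdot|^{\ga-d}*|\cdot|^{\beta-d}$ is a constant multiple of $|\cdot|^{\beta+\ga-d}$ when $\beta+\ga<d$. Hence
$$
\ESP|\sigma_\ep|^2\le c\,\En_\beta(\mu),\qquad\ESP\,\En_\ga(\sigma_\ep)\le c\,\En_{\beta+\ga}(\mu).
$$
By the Paley--Zygmund inequality, $\PR(|\sigma_\ep|\ge c_3/2)\ge c/\En_\beta(\mu)$. On this event $Y([a,b])$ comes within distance $\ep$ of $E$. Letting $\ep\to0$ and optimizing over $\mu$ proves the first claim.

For the second one, choose $\mu$ with $\En_{\beta+\ga}(\mu)<\infty$. For a large enough constant $c_4$, the events $\{|\sigma_{1/k}|\ge c_3/2,\ \En_\ga(\sigma_{1/k})\le c_4\}$ have probabilities bounded away from zero. So, with positive probability, infinitely many of them occur. A weak limit point of the corresponding probabilities $\sigma_{1/k}/|\sigma_{1/k}|$ is then carried by $K$ and has finite $\ga$-energy.
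\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{th:1}]
On $[0,\infty)$ we have $X=\Phi+W$, where $\Phi$ is the part of the integral (\ref{eq:X}) taken over $(-\infty,0]$. It is independent of $W$. The map $h\mapsto\int h\,dZ$ is linear and bounded from $L^\al(\R)$ to $L^1(\PR)$, so it commutes with Bochner integrals. This shows that $\Phi$ is locally absolutely continuous, with
$$
\Phi'(t)=\ka\int_{-\infty}^0(t-u)^{\ka-1}Z(du),\qquad\ESP|\Phi'(t)|=c\,t^{H-1}.
$$
We condition on $\Phi$. Proposition~\ref{prop:up} gives the upper bound in (\ref{eq:main}). For the lower bound, increase $n$ until $\PR(\sup_{[a,b]}|\Phi|\le n)\ge1/2$, and apply Proposition~\ref{prop:low}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The condition $k/H>(k-1)d$ means that $k\beta<d$. Let $I_l=[a_l,b_l]$, $1\le l\le k$, be intervals with $0=b_0<a_1<b_1<\dots<a_k<b_k$. On $I_l$ we have $X=\phi_l+W_{b_{l-1}}$, where $\phi_l=\Phi+P_{b_{l-1}}$ is absolutely continuous and $\F_{b_{l-1}}$-measurable. Propositions~\ref{prop:up} and~\ref{prop:low} therefore apply to $X(I_l)$ conditionally on $\F_{b_{l-1}}$. Set $K_0=[-n,n]^d$ and $K_l=K_{l-1}\cap X(I_l)$.

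Suppose that $k\beta<d$. Then $\Cp_{k\beta}(K_0)>0$. By Proposition~\ref{prop:low} and induction, $\Cp_{(k-l)\beta}(K_l)>0$ with positive probability for each $l<k$, and then $K_k\ne\emptyset$ with positive probability. The existence of a point of multiplicity $k$ is invariant under the shift of the i.i.d.\ sequence $\big((Z(j+u)-Z(j))_{u\in[0,1]}\big)_{j\in\Z}$. It thus has probability one.

Suppose now that $k\beta\ge d$. We argue as in the Brownian case \cite{DEK}. Let $\Omega_n$ be the event that $\int_{I_l}|\phi_l'|\le n$ for all $l<k$. A cube $Q\subseteq K_0$ of side $2^{-j}$ has capacity $c\,2^{-j\beta}$, so successive conditionings and Proposition~\ref{prop:up} give
$$
\PR\big(\Omega_n\cap\{K_{k-1}\cap Q\ne\emptyset\}\big)\le c\,2^{-j(k-1)\beta}.
$$
Divide $K_0$ into such cubes. On $\Omega_n$, the expected number of those meeting $K_{k-1}$ is at most $c\,2^{j(d-(k-1)\beta)}\le c\,2^{j\beta}$. By Fatou's Lemma, almost surely on $\Omega_n$, we have $\mathcal{H}^\beta(K_{k-1})<\infty$, and so $\Cp_\beta(K_{k-1})=0$. One more application of Proposition~\ref{prop:up} shows that $K_k=\emptyset$ almost surely on $\Omega_n$. We let $n\to\infty$ and take the union over intervals with rational endpoints. This rules out $k$ distinct positive times with a common value, and the stationarity of the increments extends the conclusion to $\R$.
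\end{proof}

\section{Proof of Theorem~\ref{th:2}}
\label{sec:2}

In this section $\ka<0$. Since $q\le1$, the function $|\cdot|^q$ is subadditive. Since $q<\al$, we have
\begin{equation}
\label{eq:mom}
-1<q\ka<0\qquad\mbox{and}\qquad\ESP|X(u)-X(v)|^q=c\,|u-v|^{qH}.
\end{equation}
The idea is as follows. A jump $J$ of $Z$ at time $s$ adds $(u-s)_+^\ka J$ to the path, and this term sweeps the whole half-line directed by $J$, however small $J$ is. Near a typical time $t$ we look for a jump which points roughly from $X(t)$ towards the target $x$, and around which the rest of the path is almost constant. Shortly after this jump there is a new typical time at which the path is closer to $x$, and we iterate.

To make this precise, we introduce the following notation.
\begin{itemize}
\item For $t\in\R$, $r>0$ and $x\in\R^d$,
$$
\omega_x(t,r)=\frac1{2r}\int_{t-r}^{t+r}|X(u)-x|^q\,du.
$$
\item For $s>t$ and $J\in\R^d$, the size of the remainder is measured by
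$$
e(t,s,J)=\sup_{0<r\le s-t}\frac1{2r}\int_{s-r}^{s+r}\big|X(u)-X(t)-(u-s)_+^\ka J\big|^q\,du.
$$
\item A time $t$ is \emph{regular} if it is a Lebesgue point with value $X(t)$ and if, for each of the $2d$ sets $\Theta=\pm\Theta_i$, there are times $s_n>t$ and vectors $J_n\ne0$ such that
\begin{equation}
\label{eq:reg}
J_n/|J_n|\in\Theta,\qquad s_n\to t,\qquad(s_n-t)^\ka|J_n|\to0,\qquad e(t,s_n,J_n)\to0.
\end{equation}
\end{itemize}
The theorem rests on two lemmas, whose proofs are postponed. The second one is deterministic.

\begin{Lem}
\label{lem:reg}
Almost surely, $|X|^q$ is locally integrable and Lebesgue-almost every time is regular.
\end{Lem}

\begin{Lem}
\label{lem:step}
There are constants $\tau\in(0,1)$ and $c_5$ with the following property. Consider a path for which the conclusion of Lemma~\ref{lem:reg} holds, a point $x\in\R^d$, and a regular time $t$ with $\ep=|X(t)-x|>0$. Then there are regular times $t'>t$, arbitrarily close to $t$, such that
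$$
|X(t')-x|\le\tau\ep\qquad\mbox{and}\qquad\sup_{0<r\le t'-t}\omega_x(t',r)\le c_5\,\ep^q.
$$
\end{Lem}

\begin{proof}[Proof of Theorem~\ref{th:2}]
Fix a path as in Lemma~\ref{lem:reg}, and then $I$ and $x$. Start from a regular time $t_0\in I$, and apply Lemma~\ref{lem:step} repeatedly to obtain regular times $t_0<t_1<\cdots$. If $X(t_n)=x$ for some $n$, we are done. Otherwise, we choose the steps $\Delta_n=t_{n+1}-t_n$ so small that $t_0+2\Delta_0\in I$ and $\Delta_{n+1}\le\Delta_n/4$. Then $t_n$ converges to some $t_\infty\in I$, and $t_\infty-t_{n+1}\le2\Delta_{n+1}$.

Let $\Delta_{n+1}/2\le r\le\Delta_n/2$, and set $r'=r+2\Delta_{n+1}$. We have $r'\le\min\{5r,\Delta_n\}$ and
$$
[t_\infty-r,t_\infty+r]\subseteq[t_{n+1}-r',t_{n+1}+r'].
$$
Therefore
$$
\omega_x(t_\infty,r)\le5\,\omega_x(t_{n+1},r')\le5c_5\,\tau^{nq}\,|X(t_0)-x|^q.
$$
It follows that $\omega_x(t_\infty,r)\to0$ as $r\to0$, which is (\ref{eq:leb}).
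\end{proof}

It remains to establish the lemmas. The first proof follows the scheme of \cite[Section 3]{AH15}: independence is used for the blocks, and a summable bound for the remainders.

\begin{proof}[Proof of Lemma~\ref{lem:reg}]
Local integrability follows from (\ref{eq:mom}). Lebesgue's differentiation theorem, applied to $|X-y|^q$ for all $y$ with rational coordinates, shows that almost every $t$ is a Lebesgue point with value $X(t)$. The quantities constructed below are jointly measurable in $t$ and the sample point. By Fubini's theorem, it is thus enough to obtain (\ref{eq:reg}) almost surely, for fixed $t$ and $\Theta$.

For $n\ge1$, consider the block
$$
B_n=\big\{(s,J):2^{-n-1}<s-t\le2^{-n},\ 1<2^{n/\al}|J|\le2,\ J/|J|\in\Theta\big\}.
$$
The blocks are disjoint, and the number of jumps of $Z$ in $B_n$ is a Poisson variable whose mean $\lambda>0$ does not depend on $n$. Let $A_n$ be the event that $B_n$ contains exactly one jump, which we then denote by $(s_n,J_n)$. By the Borel--Cantelli Lemma, infinitely many of the $A_n$ occur almost surely. On $A_n$ we have $(s_n-t)^\ka|J_n|\le c\,2^{-nH}$. Hence it suffices to prove that
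\begin{equation}
\label{eq:sum}
\ESP\big[e(t,s_n,J_n)\ind_{A_n}\big]\le c\,2^{-nqH},
\end{equation}
since this implies that $e(t,s_n,J_n)\ind_{A_n}\to0$ almost surely.

Define the remainder $X_n(u)=X(u)-\sum(u-s)_+^\ka J$, the sum being over the jumps $(s,J)$ in $B_n$. Note that $X_n(t)=X(t)$. For $h\in L^\al(\R)$, the vector $\int h\,dZ-\sum h(s)J$ is independent of the jumps in $B_n$. This is clear for step functions, and it extends to all $h$ by convergence in probability. In particular, for fixed $u$ and $v$, the increment $X_n(u)-X_n(v)$ is independent of these jumps. With probability $e^{-\lambda}$ there are none, and then $X_n=X$. So (\ref{eq:mom}) gives
\begin{equation}
\label{eq:momn}
\ESP|X_n(u)-X_n(v)|^q\le e^\lambda\,\ESP|X(u)-X(v)|^q\le c\,|u-v|^{qH}.
\end{equation}
On $A_n$, and for $k\ge n$, set $I_k=[s_n-2^{-k},s_n+2^{-k}]$ and
$$
a_k=\frac1{|I_k|}\int_{I_k}|X_n(u)-X_n(t)|^q\,du,\qquad b_k=\frac1{|I_k||I_{k+1}|}\int_{I_k}\int_{I_{k+1}}|X_n(u)-X_n(v)|^q\,dv\,du.
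$$
By subadditivity, $a_{k+1}\le a_k+b_k$. Consequently,
$$
e(t,s_n,J_n)\le2\sup_{k\ge n}a_k\le2a_n+2\sum_{k\ge n}b_k.
$$
Fubini's theorem, the above independence and (\ref{eq:momn}) give $\ESP[a_n\ind_{A_n}]\le c\,2^{-nqH}$ and $\ESP[b_k\ind_{A_n}]\le c\,2^{-kqH}$. Summing over $k$ yields (\ref{eq:sum}).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
Set $\tau_0=(1-c_0^2/2)^{1/2}$, $\eta=(1-\tau_0)/2$, $\tau=\tau_0+\eta$ and $L=2^{1/|\ka|}$. Choose $\Theta$ as in (\ref{eq:dir}), for $v=(x-X(t))/\ep$. For $\theta\in\Theta$ and $c_0\ep/2\le y\le c_0\ep$, we then have
\begin{equation}
\label{eq:closer}
|X(t)+y\theta-x|^2\le\ep^2-2c_0\ep y+y^2\le\tau_0^2\ep^2.
\end{equation}
Let $(s,J)=(s_n,J_n)$ be as in (\ref{eq:reg}), and write $\delta=s-t$ and $e=e(t,s,J)$. Define $h>0$ by $h^\ka|J|=c_0\ep$. As $n\to\infty$, we have $\delta\to0$ and $e\to0$. Also $h/\delta\to0$, because $\ka<0$ and $\delta^\ka|J|\to0$. We take $n$ so large that
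\begin{equation}
\label{eq:nlarge}
2Lh\le\delta,\qquad2e\le\ep^q,\qquad\omega_x(t,4\delta)\le2\ep^q.
\end{equation}
The last condition can be met since $t$ is a Lebesgue point with value $X(t)$.

Let $F(u)=X(u)-X(t)-(u-s)_+^\ka J$. The integral of $|F|^q$ over $[s-2Lh,s+2Lh]$ is at most $4Lhe$. Consider the condition
\begin{equation}
\label{eq:max}
\sup_{0<r\le Lh}\frac1{2r}\int_{t'-r}^{t'+r}|F(u)|^q\,du\le(\eta\ep)^q.
\end{equation}
By the Hardy--Littlewood maximal inequality, the set of the times $t'\in[s+h,s+Lh]$ at which it fails has measure at most $c\,he\,(\eta\ep)^{-q}$. For large $n$ this is less than $(L-1)h$. So there is a regular time $t'\in[s+h,s+Lh]$ satisfying (\ref{eq:max}). Since $t'-t\le2\delta$, it is as close to $t$ as we wish.

As $t'$ is a Lebesgue point with value $X(t')$, letting $r\to0$ in (\ref{eq:max}) gives $|F(t')|\le\eta\ep$. By the choice of $h$ and $L$, the number $(t'-s)^\ka|J|$ lies in $[c_0\ep/2,c_0\ep]$. Thus (\ref{eq:closer}) yields
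$$
|X(t')-x|\le\tau_0\ep+\eta\ep=\tau\ep.
$$

Finally we bound $\omega_x(t',r)$ for $0<r\le t'-t$. If $r\ge\delta/2$, then $[t'-r,t'+r]\subseteq[t-4\delta,t+4\delta]$, and (\ref{eq:nlarge}) gives $\omega_x(t',r)\le8\,\omega_x(t,4\delta)\le16\ep^q$. If $r<\delta/2$, we use
$$
\omega_x(t',r)\le\ep^q+\frac1{2r}\int_{t'-r}^{t'+r}|F(u)|^q\,du+\frac{|J|^q}{2r}\int_{t'-r}^{t'+r}(u-s)_+^{q\ka}\,du.
$$
The second term is at most $\ep^q$. For $r\le Lh$ this follows from (\ref{eq:max}). For $r>Lh$, the interval of integration lies in $[s-2r,s+2r]$, so the term is at most $2e\le\ep^q$. The third term is at most $c\,|J|^q(t'-s)^{q\ka}$, which is at most $c\,\ep^q$. For $r\le(t'-s)/2$ this follows from a pointwise bound on the integrand. For larger $r$ it follows from (\ref{eq:mom}), since
$$
\frac1{2r}\int_0^{3r}v^{q\ka}\,dv=c\,r^{q\ka}\le c\,(t'-s)^{q\ka}.
$$
This proves the lemma, with a constant $c_5$ depending only on $q$ and $\ka$.
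\end{proof}

\end{document}
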